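\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mbar}{\overline{\mathscr{M}}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\pic}{\mathbf{pic}}
\newcommand{\gl}{\mathbf{gl}_1}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\LBr}{\mathrm{LBr}}
\newcommand{\Bra}{\mathrm{Br}^{\mathrm{alg}}}
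\newcommand{\Bre}{\mathrm{Br}^{\mathrm{ex}}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\Tmf}{\mathrm{Tmf}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\dlog}{dlog}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{String twists and the local Brauer groups of\\ topological modular forms at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We describe the local Brauer group of the derived moduli stack of elliptic curves with an arbitrary level structure, over an arbitrary \'etale extension of $\Z$. We determine exactly which algebraic Brauer classes lift, and we compute the classes that are invisible to algebra. At supersingular points the latter are precisely the twists supplied by the string orientation. For the compactified moduli stack over $\Z$, the local Brauer group is $\Z/48$.

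\paragraph{Mathematics Subject Classification 2010:} 14F22, 14H52, 14K10, 55N34.
\end{abstract}

\tableofcontents

\section{Introduction}

Azumaya algebras over a commutative ring spectrum, taken up to Morita equivalence, form its Brauer group \cite{BRS}. Over a connective ring spectrum each of them is split by an \'etale cover, and the Brauer group can be read off from the \'etale cohomology of $\pi_0$ \cite{AG}. Periodic ring spectra carry further classes. Gepner and Lawson found one over $\KO$ \cite{GL}, and Antieau, Meier and Stojanoska found infinitely many over $\TMF$ \cite{AMS}.

The latter paper studies the group $\LBr(\M,\OO)$ of Brauer classes on the derived moduli stack of elliptic curves that are \'etale locally trivial on $\M$, together with its subgroup $\LBr(\TMF)$ of classes that are \'etale locally trivial on $\Spec\pi_0\TMF$. By \cite[Theorem 1.3]{AMS}, both are $\Z/3$ away from $2$, and at $2$ both are $(\Z/2)^\infty$ up to a finite group. The obstacle to a sharper statement is a collection of long differentials in the Picard spectral sequence, which also stands in the way of enlarging the residue field at $2$.

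We replace these differentials by a description of the Picard spectrum at a supersingular point. The description is equivariant, so it treats all automorphism groups and all residue fields at once. This allows us to extend the theorem to every level structure, to every \'etale base ring, and to the compactification $\Mbar$.

By a \textbf{modular stack} we mean a connected stack $\X$ that is either finite \'etale over $\M_R$ or equal to $\Mbar_R$, for some \'etale $\Z$-algebra $R$. There is a natural map from $\LBr(\X,\OO)$ to a purely algebraic group $\Bra(\X)$, which sits in an exact sequence
\begin{equation}\label{eq:alg}
0\to\H^2(\X,\Gm)\to\Bra(\X)\to\H^1(\X,\Z/2)\xrightarrow{\ \beta(-)\cup\omega\ }\H^3(\X,\Gm).
\end{equation}
Here $\beta$ is the integral Bockstein and $\omega=\pi_2\OO$. We write $\Bre(\X)$ for the kernel of $\LBr(\X,\OO)\to\Bra(\X)$.

A \textbf{special point} of $\X$ is a supersingular closed point $x$ of characteristic $p\in\{2,3\}$. It has a geometric automorphism group $H_x$, a Weil group $W_x=H_x\rtimes\Z$, and a completed strict localization $\widehat{\X}_x=[\Spec\WW(\overline{\F}_p)[[u]]/H_x]$. We call $x$ \textbf{quaternionic} if $H_x$ contains $Q_8$. Let $\bs=\tau_{[2,4]}\ko$ be the spectrum that records the obstructions $w_2$ and $p_1/2$ to a string structure, and put
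\[B_x=\bs^1(\B W_x)_{(p)}.\]
These finite groups are listed in Table~\ref{tab}. If the objects of $\X$ have the automorphism $-1$, let $Y$ be the coarse space of $\X\otimes\F_2$ and $S\subset Y$ its supersingular locus. Otherwise let $Y=S=\emptyset$.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|l|}
\hline
$p$&$H_x$&$B_x$\\
\hline
$2,3$&of order prime to $p$&$0$\\
$3$&of order divisible by $3$&$\Z/3$\\
$2$&$C_2$ or $C_6$&$\Z/4$\\
$2$&$C_4$&$\Z/8$\\
$2$&$\mathrm{SL}_2(\F_3)$&$\Z/16$ if $[k(x):\F_2]$ is odd, and $\Z/8\oplus\Z/2$ if it is even\\
$2$&$Q_8$&the group in the previous row, plus $\H^1(\Z,\H^2(Q_8,\F_2))$\\
\hline
\end{tabular}
\caption{The groups $B_x$.}\label{tab}
\end{table}

\begin{theorem}[Section \ref{sec:global}]\label{thm:main}
Let $\X$ be a modular stack.
\begin{enumerate}
\item[\rm(a)] A class in $\Bra(\X)$ lifts to $\LBr(\X,\OO)$ if and only if, for every special point $x$, its restriction to $\widehat{\X}_x$ is
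\begin{itemize}
\item zero, if $x$ has characteristic $3$;
\item a quaternion class $(\chi,\epsilon_x\Delta)$ for some $\chi\in\Hom(H_x,\Z/2)$, if $x$ has characteristic $2$.
\end{itemize}
Here $\Delta$ is the discriminant, $\epsilon_x=-1$ if $H_x\cong Q_8$, and $\epsilon_x=1$ otherwise.
\item[\rm(b)] There is an exact sequence
\[0\to N(\X)\to\Bre(\X)\to\bigoplus_{x\ \mathrm{special}}B_x\to0,\]
where $N(\X)$ is the quotient of $\H^1(Y,S;\Z/2)$ by the finite subgroup specified in Definition~\ref{def:N}. If each component of $Y$ has at most one quaternionic point, then $N(\X)$ is the group of \'etale double covers of $Y$ that split over $S$.
\end{enumerate}
\end{theorem}

The last condition holds for the level structures $\Gamma_0(n)$, $\Gamma_1(n)$ and $\Gamma(n)$. In level one we can also compute the algebraic part.

\begin{theorem}[Section \ref{sec:one}]\label{thm:one}
Let $R$ be a connected \'etale $\Z$-algebra. Suppose that $R$ has $r_3$ primes above $3$, and that it has $r_o$ primes of odd degree and $r_e$ primes of even degree above $2$.
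\begin{enumerate}
\item[\rm(a)] There is an isomorphism
\[\LBr(\Mbar_R,\OO)\cong\Br(R)\oplus(\Z/3)^{r_3}\oplus(\Z/16)^{r_o}\oplus(\Z/8\oplus\Z/2)^{r_e}.\]
\item[\rm(b)] There is an exact sequence
\[0\to\LBr(\Mbar_R,\OO)\oplus\bigoplus_{n\geq1\ \mathrm{odd}}R/2\to\LBr(\M_R,\OO)\to\H^1(\Spec R,\Z/24)\to0.\]
\item[\rm(c)] The inclusions $\LBr(\Tmf_R)\subset\LBr(\Mbar_R,\OO)$ and $\LBr(\TMF_R)\subset\LBr(\M_R,\OO)$ both have cokernel $(\Z/2)^{r_o+r_e}$.
\end{enumerate}
\end{theorem}

For instance, $\LBr(\Mbar,\OO)\cong\Z/48$ and $\LBr(\Tmf)\cong\Z/24$. The groups of \cite{AMS} are the case $R=\Z$ of (b) and (c). A similar dependence on the parity of the residue degree appears in Shin's computation of the classical Brauer group of $\M$ over finite fields of characteristic $2$ \cite{Shin}.

The main tool is Theorem~\ref{thm:fiber}. For the Lubin--Tate spectrum $E$ of a supersingular curve, it provides an equivariant fiber sequence
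\[\bj\to\pic(E)^\wedge_p\to\Sigma\tau_{\geq0}P\]
in which $\bj$ is a quotient of $\tau_{\leq4}\ko$ through the string orientation, and $P$ is assembled from $E$ and $L_{K(1)}E$ using Rezk's logarithms \cite{Rezk}. The gap in the homotopy groups of the spectra $E^{hH}$ forces the fixed points of the third term to vanish in the relevant degrees.

Several ingredients have precedents. The spectrum $P$, and the role of Atkin's operator in it, follow the analysis of $\gl\tmf$ by Ando, Hopkins and Rezk \cite{AHR}. The twists are those of Ando, Blumberg and Gepner \cite{ABG}. Nonequivariantly, the homotopy groups of $\bj$ in positive degrees are known from work on the discrepancy spectrum and on strict units \cite{BCSY,BSY}; see \cite{BLM,LL} for related computations for $K$-theory and $\TMF$. We need degree zero and the group action as well, and we give a direct argument. The Picard spectral sequence, which we use only on the ordinary locus, is that of Mathew and Stojanoska \cite{MS}.

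Two limitations should be noted. We do not solve the extension problems between the three layers of Theorem~\ref{thm:main}, apart from those solved in Theorem~\ref{thm:one}. Also, like \cite[Theorem 1.3]{AMS}, our theorems concern only classes that are \'etale locally trivial on the stack.

\paragraph{Conventions.}
Cohomology of schemes and stacks is \'etale cohomology. We write $\pic$ for the sheaf of Picard spectra and put $\LBr(\X,\OO)=\pi_{-1}\Gamma(\X,\pic)$. This is the cohomological local Brauer group of \cite{AMS}. On a modular stack all of its elements come from Azumaya algebras, by \cite[Theorem 4.17]{AMS} applied as in \cite[Proposition 8.1]{AMS}. Indeed, $\X$ is covered by opens having affine finite \'etale covers: the loci where the curve is smooth and $2$, respectively $3$, is invertible, and the locus $j\neq0,1728$.

For $n$ dividing $12$ and $\chi\in\H^1(-,\Z/n)$, the class $(\chi,\pm\Delta)\in\H^2(-,\Gm)$ is the cup product of $\chi$ with the $\mu_n$-torsor defined by $(\omega^{12/n},\pm\Delta)$. The stem of a class in $\H^s(-,\pi_t)$ is $t-s$.

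\section{Algebraic classes and string twists}

This section contains the exact sequence that organizes the computation, and the facts about truncated real $K$-theory that we need.

\subsection{The algebraic Brauer group}

The homotopy sheaves of $\pic$ are $\Z/2$ in degree $0$, $\Gm$ in degree $1$, and $\omega^w$ in degree $2w+1$ for $w\geq1$. Put
\[\bp=\tau_{\geq2}\pic\simeq\Sigma\tau_{\geq2}\gl\OO\qquad\text{and}\qquad\Bra(\X)=\pi_{-1}\Gamma(\X,\tau_{\leq1}\pic).\]
Taking homotopy groups identifies $\tau_{\leq1}\pic$ with the Picard stack of invertible graded $\pi_*\OO$-modules. As a monoidal stack, this is obtained from the stack of line bundles by adjoining a square root of $\omega$. The obstruction to lifting $\chi\in\H^1(\X,\Z/2)$ is therefore $\beta\chi\cup\omega$, which gives \eqref{eq:alg}. As suspensions of $\OO$ are invertible, we also have an exact sequence
\begin{equation}\label{eq:les}
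\Pic(\X)\xrightarrow{\partial}\pi_{-1}\Gamma(\X,\bp)\to\LBr(\X,\OO)\to\Bra(\X)\xrightarrow{\partial}\pi_{-2}\Gamma(\X,\bp).
\end{equation}

\subsection{Truncated real $K$-theory}

Let $\bt=\tau_{\leq4}\ko$, so that $\bs=\tau_{\geq2}\bt$. The first differentials in the Atiyah--Hirzebruch spectral sequence of $\bt$ are $\Sq^2$, $\Sq^2$ and $\beta\Sq^2$. We write $\iota$ for the maps from $\Sigma^4\H\Z$ to $\bs$ and to $\bt$.

The $\mathbb{E}_\infty$-orientation $\mathrm{MString}\to\tmf$ (see \cite{AHR} and \cite[Chapter 10]{DFHH}) is a nullhomotopy of $\tau_{\geq8}\ko\to\pic(\mathbb{S})\to\pic(\tmf)$. So the $J$-homomorphism factors through a map
\begin{equation}\label{eq:twist}
\bt\to\pic(\tmf),
\end{equation}
which we call the \textbf{string twist} \cite{ABG}.

\begin{lemma}\label{lem:double}
Let $Z$ be a space and let $a\in\bs^n(Z)$ map to $e\in\H^{n+2}(Z,\F_2)$. Then $2a=\iota(b)$ for an integral class $b$ that reduces to $\Sq^2e$.
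\end{lemma}

\begin{proof}
Multiplication by $2$ on $\bs$ lifts to a map $b\colon\bs\to\Sigma^4\H\Z$. Its reduction modulo $2$ vanishes on $\Sigma^4\H\Z$, so it comes from a Steenrod operation of degree $2$ on the quotient $\Sigma^2\H\F_2$. If that operation were zero, then $b/2$ would split $\bs$, whereas $\beta\Sq^2\neq0$.
\end{proof}

\begin{lemma}\label{lem:24}
Let $f_0\colon\H\Z\to\bt^\wedge_p$ have degree $n\in\Z_p$ on $\pi_0$. Then $n\in24\Z_p$. If $n=24$, then $f_0(y)=0$ for every space $Z$ and every $y\in\H^2(Z,\Z)$ with $12y=0$.
\end{lemma}

\begin{proof}
We use the Pontryagin character. It sends $f_0(y)$ to $ny$, because there are no rational stable operations of positive degree, and it sends $\iota(b)$ to $2b$. The characters of $\bt^4(\mathbb{HP}^\infty)$ are spanned by $z+z^2/12$ and $2z^2$, where $z$ is a suitable generator of $\H^4$. So $nz$ can be a character only if $24$ divides $n$.

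The group $\bt^2(\mathbb{CP}^\infty)$ is torsion free, since $\Sq^2$ kills the term $\H^4(\mathbb{CP}^\infty,\pi_2\bt)$. For a complex line bundle $L$ with Chern class $y$, let $I(L)\in\bt^2$ be the realification of its Euler class in $\mathrm{ku}^2$. Its character is $2y+y^3/3$. Hence $f_0(y)=I(L^{12})-288\,\iota(y^3)$ holds universally, and both terms vanish if $12y=0$.
\end{proof}

\subsection{The groups $B_x$}

Fix $p\in\{2,3\}$ and a supersingular elliptic curve $C$ over $\F_p$, and let $k=\overline{\F}_p$. The group $G=\mathrm{Aut}(C_k)$ is $\mathrm{SL}_2(\F_3)=Q_8\rtimes C_3$ if $p=2$ and $C_3\rtimes C_4$ if $p=3$. Let $\Gt=G\rtimes\Z$, with $\Z$ generated by Frobenius. The special points of $\X$ in characteristic $p$ are the orbits of $\Gt$ on the fiber of $\X\to\Mbar$ over $C_k$. The group $W_x$ is a stabilizer, and $H_x=W_x\cap G$.

The group $G$ acts freely on $S^3$ through a representation that is unique up to isomorphism. So for $H\subset G$ the odd integral cohomology vanishes, and $\H^4(H,\Z)$ is cyclic of order $|H|$. It is generated by the restriction of a $\Gt$-invariant class, and multiplication by this class is an isomorphism in positive degrees.

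\begin{proposition}\label{prop:table}
The groups $B_x$ are as in Table~\ref{tab}. Moreover, $\bs^1(\B H)$ is $\Z/2$ if $H\supset Q_8$ and is zero for all other $H\subset G$.
\end{proposition}

\begin{proof}
We localize at $p$. The group $\bs^0(\B H)$ is an extension of $\H^2(H,\F_2)$ by $\H^4(H,\Z)$, and $\bs^1(\B H)$ is the kernel of $\beta\Sq^2$ on $\H^3(H,\F_2)$. For $W=H\rtimes\Z$ there is an exact sequence
\begin{equation}\label{eq:wang}
0\to\bs^0(\B H)_\Z\to\bs^1(\B W)\to\bs^1(\B H)^\Z\to0.
\end{equation}
This settles the localization at $3$.

At $2$, suppose that $H$ has a nontrivial cyclic Sylow subgroup, of order $m\in\{2,4\}$. Then $\Sq^2$ is injective on $\H^2$ and $\beta\Sq^2$ is injective on $\H^3$. So $\bs^1(\B H)=0$, and $\bs^0(\B H)\cong\Z/2m$ by Lemma~\ref{lem:double}. A generator is the realification of $L-1$, for $L$ a character of order $m$. It is invariant under automorphisms.

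For $H=\mathrm{SL}_2(\F_3)$ the mod $2$ cohomology is concentrated in degrees $0$ and $3$ modulo $4$. So \eqref{eq:wang} is an extension of $\H^3(W,\F_2)=\Z/2$ by $\H^5(W,\Z)=\Z/8$. By Lemma~\ref{lem:double}, it is cyclic if $\Sq^2$ is nonzero on $\H^3(W,\F_2)$ and split otherwise.

The action on $C[3]$ gives a map $\Gt\to\mathrm{GL}_2(\F_3)$, under which Frobenius has determinant $-1$. By \cite{Quillen}, restriction to the diagonal matrices identifies $\H^*(\mathrm{GL}_2(\F_3),\F_2)$ with the subring of $\F_2[x,y]$ generated by $e_1=x+y$, $e_3=x^2y+xy^2$ and $c_2=x^2y^2$. There we compute
\[\Sq^2e_3=x^4y+xy^4=e_1^2e_3+e_1c_2.\]
The class $c_2$ is nonzero on $\{\pm1\}$, and hence on $H$. On $W$, the determinant class $e_1$ is $[k(x):\F_2]$ times the generator of $\H^1(\Z,\F_2)$. Thus $\Sq^2e_3$ is nonzero on $W$ exactly when this degree is odd. The case of degree one shows that $e_3$ generates $\H^3(\Gt,\F_2)\cong\H^3(H,\F_2)$, so it generates $\H^3(W,\F_2)$ in all cases.

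Finally let $H=Q_8$. Then $\bs^1(\B Q_8)=\bs^1(\B G)$, and the action of $G/Q_8$ splits $\bs^0(\B Q_8)$ as $\bs^0(\B G)\oplus\H^2(Q_8,\F_2)$. Since $W$ has index $3$ in $GW$, restriction from $GW$ is split injective, and \eqref{eq:wang} identifies its cokernel.
\end{proof}

\section{The Picard spectrum at a supersingular point}\label{sec:local}

We keep $p$, $C$ and $\Gt$ as above. Let $E$ be the Lubin--Tate spectrum of the formal group of $C_k$, and let $V=L_{K(1)}E$. The group $\Gt$ acts on $E$ through $\tmf$-algebra maps. Our goal is to compare $\pic(E)$ with $\bt$.

Let $A$ be the Hasse invariant and $e\in\pi_2E$ a generator. Then $\pi_0E=\WW(k)[[u]]$, where $u$ lifts $A/e^{p-1}$, and $\pi_*V=\pi_*E[u^{-1}]^\wedge_p$. By Serre--Tate theory $\pi_0E$ is a completed local ring of a modular curve of level prime to $p$. We take $e$ to be defined on a Zariski open subset of that curve, so that it has a $q$-expansion. Put $D=\Delta/e^{12}\in(\pi_0E)^\times$.

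\subsection{The two logarithms}

The logarithms $\ell_1\colon\gl E\to V$ and $\ell_2\colon\gl E\to E$ are the $K(1)$- and $K(2)$-localizations of $\gl E$. So there is a unique map $\lambda\colon V\to V$ for which $\lambda\ell_1$ is the composite of $\ell_2$ with $E\to V$. We define $P$ by the pullback square
\[\xymatrix{P\ar[r]\ar[d]&E\ar[d]\\V\ar[r]^\lambda&V}\]
and obtain the $K(1)\vee K(2)$-localization $\ell\colon\gl E\to P$. All of these maps are $\Gt$-equivariant.

Rezk's formulas \cite[Theorems 1.9 and 1.11]{Rezk} say that $\ell_1(y)=\frac1p\log(y^p/\psi y)$ on $\pi_0$, and that
\begin{equation}\label{eq:rezk}
\ell_1=1-\psi/p,\qquad\ell_2=1-T+p^{w-1}\Psi\qquad\text{on $\pi_{2w}$ for $w\geq1$.}
\end{equation}
The power operations occurring here are given by isogenies \cite{AHS}. The operation $\psi$ belongs to the canonical subgroup, and $\psi/p^w$ is the Frobenius lift on forms of weight $w$. The operation $pT$ is the sum over all subgroups of order $p$. The operation $p^w\Psi$ belongs to the full $p$-torsion subgroup. Thus $\Psi$ is a graded ring automorphism of $\pi_*E$ that fixes $A$ and is semilinear for the square of the Frobenius $\sigma$ of $\WW(k)$.

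Separate the canonical subgroup from the others, and pass to the dual isogeny in the remaining terms. This gives the usual decomposition $T=\psi/p+\Psi U$ over $\pi_*V$, where $pU$ is the trace of the Frobenius lift; compare \cite[Section 3.11]{Katz}. On $q$-expansions, $U(\sum a_nq^n)=\sum\sigma^{-1}(a_{pn})q^n$.

Modulo $p$ we work on the Igusa curve. Setting $A=1$ turns $\pi_*V/p$ into the field $k((z))$, where $z=e^{-1}$ and $z^{p-1}=u$. It identifies $\pi_{2w}V/p$ and $\pi_{2w}E/p$ with
\[\overline V_w=z^{-w}k((u))\qquad\text{and}\qquad\overline E_w=z^{-w}k[[u]].\]
By the Kodaira--Spencer isomorphism, the differential $\varpi=dq/q$ is a unit times $z^2du$, and hence a unit times $z^pdz$. We have $U(g)\varpi=\mathcal C(g\varpi)$, where $\mathcal C$ is the Cartier operator.

Put $v(g)=\mathrm{ord}_z(g)+p+1$, so that $g\varpi$ is a unit times $z^{v(g)}dz/z$. On $\overline V_w$ the values of $v$ are congruent to $2-w$ modulo $p-1$, and $\overline E_w$ is cut out by $v\geq p+1-w$. The formula for $\mathcal C$ on monomials shows that
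\begin{equation}\label{eq:val}
v(\Psi Ug)\geq v(g)/p,\qquad\text{with equality if $p$ divides $v(g)$.}
\end{equation}
If $p$ divides $v(g)$, the effect on leading coefficients is $x\mapsto cx^p$ for some $c\neq0$.

\begin{lemma}\label{lem:lambda}
On $\overline V_w$ we have $\lambda=1-\Psi U$, and this map is surjective.
\end{lemma}

\begin{proof}
By \eqref{eq:rezk} the formula holds on $\overline E_w$ for $w\geq2$. The map $\lambda$ commutes with the Adams self-map of the Moore spectrum, and hence with multiplication by $A^4$. So does $\Psi U$. Every element of $\overline V_w$ lies in $\overline E_{w+4(p-1)n}$ for large $n$, so the formula holds in general.

We solve $\lambda g=y$ one leading term at a time, using \eqref{eq:val}. If $v(y)<0$, then $\lambda y$ has the same leading term as $y$. If $v(y)=0$, we use that $x\mapsto x-cx^p$ is surjective on $k$. If $v(y)>0$, there is an element $g$ with $v(g)=pv(y)$ such that $\lambda g$ has the same leading term as $y$. The process converges.
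\end{proof}

Consequently $\lambda$ is surjective on $\pi_*V$. So $\pi_*P=\{g\in\pi_*V:\lambda g\in\pi_*E\}$ is even and torsion free, and $\ell$ agrees with $\ell_1$ on homotopy groups. Since $\pi_*V/\pi_*P\cong\pi_*V/\pi_*E$ is torsion free,
\[\overline P_w:=\pi_{2w}P/p=\{g\in\overline V_w:\lambda g\in\overline E_w\}.\]

\begin{proposition}\label{prop:coker}
The map $\ell\colon\pi_{2w}\gl E\to\pi_{2w}P$ has the following properties.
\begin{enumerate}
\item[\rm(i)] It is bijective for $w\geq3$.
\item[\rm(ii)] For $w=2$ it is injective with cokernel $\Z_p$.
\item[\rm(iii)] For $w=1$ it is injective with cokernel $\Z_p/2$.
\item[\rm(iv)] For $w=0$ its kernel consists of the roots of unity. Its cokernel is $\Z_p/12$, generated by $\ell(D)/12$.
\end{enumerate}
\end{proposition}

\begin{proof}
After dividing $(\pi_0E)^\times$ by its roots of unity, sources and targets are torsion free and $p$-complete. We therefore compute modulo $p$ first.

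By \eqref{eq:val}, an element of $\overline P_w$ that is not in $\overline E_w$ has $v\geq0$. For $w\geq2$ the map $\ell$ reduces to the inclusion of $\overline E_w$. If $w\geq3$, then $\overline E_w$ contains every element of $\overline V_w$ with $v\geq0$, which proves (i). If $w=2$, then $\overline E_w$ is cut out by $v>0$. So $\overline P_2/\overline E_2$ is the set of roots of $x-cx^p$ and has order $p$. This proves (ii).

Now let $w\leq1$, and let $\overline P_w^+\subset\overline P_w$ be the subgroup where $v>0$. As before its index is at most $p$, and the index is $1$ if $(p,w)=(3,1)$. We will show that $\overline P_w^+$ lies in the image of $\ell$. By \eqref{eq:val},
\begin{equation}\label{eq:exclude}
\text{no $g\in\overline P_w$ has $v(g)=pm$ with $0<m<p+1-w$.}
\end{equation}

\emph{Weight one.} Here $\ell(x)=x-x^p$ for $x\in\overline E_1$. Subtracting such an element from $g\in\overline P_1^+$, we can arrange that $v(g)>1$, and so $v(g)\geq p$. By \eqref{eq:exclude} we get $g\in k[[z]]$, and then $g$ is in the image by Hensel's lemma. The kernel of $\ell$ on $\overline E_1$ is zero for $p=3$ and is $\F_2$ for $p=2$. This proves (iii) for $p=3$.

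For $p=2$ it follows that the kernel and cokernel of the integral map are cyclic $\Z_2$-modules, not both zero. The element $-1\in G$ is a commutator, so it acts trivially on them. It also acts by $-1$. Hence the kernel is zero and the cokernel is $\Z/2$.

\emph{Weight zero, modulo $p$.} Put $\theta(y)=(\psi(y)/y^p-1)/p$ modulo $p$. This is a homomorphism with $\theta(1+px)=x^p$. Modulo $p$ we have $\ell=-\theta$ if $p=3$ and $\ell=\theta+\theta^2$ if $p=2$. The operator $\varphi=\psi^*/p$ on differentials fixes $\varpi$. Therefore
\begin{equation}\label{eq:dtheta}
d\theta(y)=(\varphi-1)\dlog y=(f^p-f)\varpi\qquad\text{if }\dlog y=f\varpi.
\end{equation}
Recall that $\varpi$ is a unit times $u^2du$ if $p=2$ and a unit times $u\,du$ if $p=3$. From $v(\ell(y))\geq0$ and \eqref{eq:dtheta} we see that $\theta(y)\in u^{-1}k[[u]]$. Taking $y=1+bu$ shows that the coefficient of $u^{-1}$ is arbitrary.

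Let $g\in\overline P_0^+$. After subtracting a suitable $\ell(y)$, and using \eqref{eq:exclude} with $m=1$ if $p=2$, we may assume that $g\in k[[u]]$. Constants lie in $\overline P_0$, so \eqref{eq:exclude} with $m=2$ shows that $g$ has no linear term. Hence $dg\in k[[u]]\varpi$. Choose $h\in k[[u]]$ with $-h=g$ if $p=3$, and with $h+h^2=g$ if $p=2$. Choose $f\in k[[u]]$ with $(f^p-f)\varpi=dh$. Applying $\mathcal C$ gives $\mathcal C(f\varpi)=f\varpi$, so $f\varpi=\dlog y$ for a unit $y$ by Cartier's theorem. By \eqref{eq:dtheta}, $h-\theta(y)$ is a $p$-th power in $u^{-1}k[[u]]$, so it has the form $\theta(1+px)$. Thus $g$ is in the image of $\ell$.

The $q$-expansion of $D$ is $q$ times a twelfth power. So $\ell(D)$ is divisible by $12$, and $\dlog D=\varpi$ modulo $p$. If $\ell(y)\equiv0$ modulo $p$, then $f\in\F_p$ in \eqref{eq:dtheta}. Up to powers of $D$ and $p$-th powers we then have $y=1+px$, where $x\equiv0$ if $p=3$ and $x\equiv0$ or $1$ if $p=2$. Such a $y$ is a $p$-th power up to sign. So, modulo roots of unity, the kernel of $\ell$ modulo $p$ has order $p$ and is generated by $D$.

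\emph{Weight zero, integrally.} We now know that the cokernel is a cyclic $\Z_p$-module. To prove (iv), it remains to exclude a unit $y$ with $\ell(y)\equiv0$ modulo $12p$ and $\dlog y\not\equiv0$ modulo $p$.

We pass to the Igusa tower over $\pi_0V$. It carries the canonical generator $\tilde e$ of $\omega$ and the differential $\varpi$. By Igusa's theorem \cite[Theorem 4.3]{Katz} it is connected, with group $\Z_p^\times$, and this group acts on $\varpi$ through the square of the tautological character. Since $d\ell(y)=(1-\varphi)\dlog y$, the form $\dlog y$ is a $\Z_p^\times$-multiple of $\varpi$ modulo $12p$.

For $p=3$ this is impossible, because $\varpi$ is not invariant modulo $9$. For $p=2$, two applications of our description of the kernel give $y=\pm D^ix^4$ with $i$ odd. The $q$-expansion of $\Delta$ shows that $\dlog(\Delta/\tilde e^{12})\equiv\varpi$ modulo $24$. Hence
\[\dlog y\equiv i\varpi+4\dlog\bigl(x(\tilde e/e)^{3i}\bigr)\pmod 8.\]
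So $\dlog(xz^{3i})$ is an $\F_2$-multiple of $\varpi$ modulo $2$. But it has residue $1$, while $\varpi$ is regular.
\end{proof}

\subsection{The fiber of the logarithm}

We will use two standard facts about $E^{hG}$ \cite{Bauer}. The Hopf map $\nu$ is detected by a class in $\H^1(G,\pi_4E)$ that is not divisible by $p$. The order of the suspension in $\Pic(E^{hG})$ is $192$ for $p=2$ and $72$ for $p=3$.

Spectra with finitely many nonzero homotopy groups are $K(1)\vee K(2)$-acyclic. So $\Sigma\ell$ extends uniquely to a map
\[\pic(E)^\wedge_p\to\tau_{\geq0}\Sigma P=\Sigma\tau_{\geq0}P.\]
Let $\bj$ be its fiber. For the same reason, the string twist \eqref{eq:twist} lifts uniquely to a map $\rho\colon\bt^\wedge_p\to\bj$. It is $\Gt$-equivariant for the trivial action on $\bt$.

\begin{theorem}\label{thm:fiber}
The map $\rho$ is an isomorphism on $\pi_n$ for $n\geq1$, and it identifies $\pi_0\bj$ with $\Z_p/24$. In particular, there are $\Gt$-equivariant fiber sequences
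\[\bs^\wedge_p\to\bp(E)\to\Sigma\tau_{\geq2}P\qquad\text{and}\qquad\H\Z_p\xrightarrow{f}\bt^\wedge_p\xrightarrow{\rho}\bj.\]
There is a generator $c\in\H^4(G,\Z_p)$ such that $f(1)=24+\iota(c)$ over $\B G$, and $f(y)=\iota(cy)$ for all $H\subset G$ and $y\in\H^2(H,\Z_p)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:coker}, $\pi_4\bj=\Z_p$ and $\pi_2\bj=\pi_1\bj=\Z_p/2$. The group $\pi_0\bj$ has the same order as $\Z_p/24$, and the other homotopy groups vanish.

On $\pi_1$ the map $\rho$ hits the unit $-1$. A generator of $\pi_4\bt$ maps to an element of $\pi_4\bj^{hG}=(\pi_4\bj)^G$ whose image in $\H^1(G,\pi_4E)$ is a unit multiple of $\nu$. This element is nonzero, so $G$ acts trivially on $\pi_4\bj$. It is not divisible by $p$, so it is a generator. If $p=2$ and $\rho$ were zero on $\pi_2$, it would give a retraction of $\bs^\wedge_2$ onto $\Sigma^4\H\Z_2$, which does not exist.

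The connective cover of the fiber of $\rho$ is therefore $\H\Z_p$. By Lemma~\ref{lem:24}, the kernel of $\pi_0\rho$ lies in $24\Z_p$. Comparing orders shows that $\pi_0\rho$ is surjective with kernel exactly $24\Z_p$.

As a $G$-map, $f$ is a map $\H\Z\wedge\B G_+\to\bt^\wedge_p$. The spectrum $\H\Z\wedge\B G$ is $2$-connected at $p$, so its maps to $\bt^\wedge_p$ form the group $\H^4(\H\Z\wedge\B G,\Z_p)=\H^4(G,\Z_p)$. Hence $f(y)=f_0(y)+\iota(cy)$, where $f_0$ has degree $24$ and $c\in\H^4(G,\Z_p)$. Since $f(1)=24+\iota(c)$ dies in the Picard group, $\iota(c)$ maps to $\Sigma^{-24}E$. The latter has order $8$ if $p=2$ and order $3$ if $p=3$, so $c$ is a generator. Finally, $12$ kills $\H^2(H,\Z)$, so $f_0$ vanishes on this group by Lemma~\ref{lem:24}.
\end{proof}

\section{Brauer groups at a supersingular point}

We now take homotopy fixed points in Theorem~\ref{thm:fiber}. Throughout, $H$ is a subgroup of $G$, and $W\subset\Gt$ is a subgroup of finite index with $W\cap G=H$.

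\subsection{The gap}

We need two known computations of additive spectral sequences.

The first concerns $\H^s(H,\pi_tE)\Rightarrow\pi_{t-s}E^{hH}$ for a $p$-group $H\subset G$:
\begin{equation}\label{eq:gap}
\begin{gathered}
\H^1(H,\pi_0E)=0,\qquad\text{$\H^0(H,\pi_0E)$ consists of permanent cycles,}\\
\text{and $\E_\infty^{s,t}=0$ for $s>0$ and $t-s\in\{-1,-2\}$.}
\end{gathered}
\end{equation}
See \cite[Section 3]{GHMR} for $C_3$, \cite{HS} for $C_2$, \cite{HHR,BBHS} for $C_4$, and \cite{Bauer,DKLLW} for $Q_8$. Enlarging the residue field to $k$ changes these spectral sequences only by a completed base change.

The second concerns the ordinary locus at $p=2$. Let $\mathscr Z$ be the formal ordinary locus of a stack \'etale over $\Mbar$, or the quotient of $\Spf\pi_0V$ by $H$ or $W$. Assume that the objects of $\mathscr Z$ have the automorphism $-1$, and that the coarse space of its special fiber is an affine scheme $\Spec\Lambda$. Then $\mathscr Z$ arises from the ordinary locus of $\Mbar$ by a flat base change on the $j$-line. So in positive cohomological degrees we have the same pattern as for $\KO$ \cite{Bauer}:
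\begin{equation}\label{eq:ko}
\H^*(\mathscr Z,\omega^*)=\Lambda[a^{\pm1},\eta],\qquad a=A^2,\quad\eta\in\H^1(\mathscr Z,\omega),\qquad d_3(a)=\eta^3.
\end{equation}
The derivation $d_3$ is $\Lambda$-linear, since it kills $j^{\pm1}$ and $\Lambda$ is formally \'etale over the $j$-line. Thus $d_3\colon\Lambda\eta^sa^i\to\Lambda\eta^{s+3}a^{i-1}$ is bijective for $s>0$ and $i$ odd.

\begin{lemma}\label{lem:gap}
For $n\in\{0,2\}$, the groups $\pi_{-1}$ and $\pi_{-2}$ of $(\tau_{\geq n}P)^{hH}$ vanish. Moreover, $\H^1(H,\pi_0P)=0$.
\end{lemma}

\begin{proof}
By a transfer argument we may assume that $H$ is a nontrivial $p$-group. Let $\Phi$ be the fiber of $\lambda$. By Lemma~\ref{lem:lambda} it is even, and $0\to\pi_*\Phi\to\pi_*P\to\pi_*E\to0$ is exact. So it suffices to prove the statements for $E$ and for $\Phi$.

In degrees $-1$ and $-2$, the homotopy groups of $(\tau_{\geq0}E)^{hH}$ inject into those of $E^{hH}$ with image in positive filtration. They vanish by the third part of \eqref{eq:gap}. The first two parts then give the statement for $\tau_{\geq2}E$.

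The group $\overline H=H/(H\cap\{\pm1\})$ acts faithfully on the field $k((u))$. So the semilinear representation $\overline V_w$ is cohomologically trivial for $\overline H$. Hence so is the kernel $\pi_{2w}\Phi/p$ of the surjection $\lambda$. If $p=3$, then $H=\overline H$, so $\pi_*\Phi$ has no higher cohomology and we are done.

If $p=2$, then $-1\in H$ acts on $\pi_{2w}$ by $(-1)^w$. For $s>0$ the Hochschild--Serre spectral sequence shows that $\H^s(H,\pi_{2w}\Phi)$ is $(\pi_{2w}\Phi/2)^{\overline H}$ if $s\equiv w$ modulo $2$, and zero otherwise. In particular, it is the kernel of $\lambda$ on $\H^s(H,\pi_{2w}V)$. So $d_3$ is bijective for $\Phi$ in the same places as in \eqref{eq:ko}. In the spectral sequence of $\tau_{\geq n}\Phi$, each nonzero group in stem $-1$ or $-2$ is the source or the target of one of these bijections. So these stems vanish on the $\E_4$-page.
\end{proof}

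\subsection{Classes invisible to algebra}

\begin{theorem}\label{thm:exotic}
The string twist induces isomorphisms
\[\bs^0(\B H)_{(p)}\cong\pi_0\bp(E)^{hH},\qquad\bs^1(\B H)_{(p)}\cong\pi_{-1}\bp(E)^{hH},\qquad\bs^1(\B W)_{(p)}\cong\pi_{-1}\bp(E)^{hW}.\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:fiber} and Lemma~\ref{lem:gap}, the first map is surjective and the second is bijective. The third statement follows from the other two and \eqref{eq:wang}. It remains to prove that the first map is injective.

It is injective on $\H^4(G,\Z_p)$, since $\iota(c)$ maps to $\Sigma^{-24}E$. The transfer $\H^4(H,\Z_p)\to\H^4(G,\Z_p)$ sends $c$ to $[G:H]c$, so it is injective. Hence our map is injective on $\H^4(H,\Z_p)$ for every $H$. By the proof of Proposition~\ref{prop:table}, this subgroup contains all elements of order $p$ unless $H=Q_8$.

For $H=Q_8$ the kernel is stable under $G/Q_8$. If it is nonzero, it therefore equals the summand $\H^2(Q_8,\F_2)$, and so contains the realification of $L_1-L_2$ for two distinct nontrivial characters $L_1,L_2$. On $\ker L_2\cong C_4$ this restricts to the realification of $L^2-1$, where $L$ is a faithful character. That class is four times the realification of $L-1$, as one checks using $p_1$ in $\bs^0(\mathbb{CP}^\infty)\cong\Z$. So it is nonzero in $\bs^0(\B C_4)\cong\Z/8$, contradicting injectivity for $C_4$.
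\end{proof}

For $p=2$ we also record the leading terms over $C_2=\{\pm1\}$. They are the connecting maps of the extension $0\to\pi_2E\to\pi_2P\to\Z/2\to0$. Since $C_2$ acts by $-1$ on the torsion-free group $\pi_2P$, the even cohomology of $\pi_2P$ vanishes. Hence
\begin{equation}\label{eq:lead}
\H^{2i}(C_2,\pi_2\bs)\to\H^{2i+1}(C_2,\pi_2E)\subset\H^{2i+1}(C_2,\pi_2V)\qquad\text{is injective.}
\end{equation}

\subsection{Lifting algebraic classes}

In this subsection $\pic$ stands for $\pic(E)^\wedge_p$. The obstructions to lifting factor through this completion, because $\bp(E)$ is $p$-complete. Completion also loses no algebraic Brauer classes over $H$. Indeed, its fiber has $\pi_1=k^\times$ and, if $p=3$, also $\pi_0=\Z/2$. We have $\H^2(H,k^\times)=0$. For $p=3$, the map $\beta(-)\cup\omega$ is injective on $\H^1(H,\Z/2)$, because a Sylow $2$-subgroup of $H$ is cyclic and acts faithfully on the closed fiber of $\omega$.

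Theorem~\ref{thm:fiber} gives a fiber sequence
\begin{equation}\label{eq:low}
\tau_{\leq1}\bj\to\tau_{\leq1}\pic\to\Sigma\H\pi_0P.
\end{equation}

\begin{lemma}\label{lem:pic}
The group $\pi_0(\tau_{\leq1}\pic)^{hH}$ is generated by the suspension and the characters $H\to\{\pm1\}$. Each of its elements lifts to $\pi_0\pic^{hH}$, and each $W$-invariant element has a $W$-invariant lift.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:low} and the vanishing of $\H^1(H,\pi_0P)$. A sign character $\xi$ is lifted by the representation sphere $S^{\xi-1}$. Unless $H=Q_8$, every sign character is $W$-invariant. If $H=Q_8$, the sign characters form an irreducible $G$-module, so they map either injectively or trivially. In both cases an invariant element can be written using an invariant $\xi$.
\end{proof}

\begin{theorem}\label{thm:lift}
The image of $\pi_{-1}\pic^{hH}\to\pi_{-1}(\tau_{\leq1}\pic)^{hH}$ is zero if $p=3$. If $p=2$, it consists of the classes $(\chi,\epsilon\Delta)$ with $\chi\in\Hom(H,\Z/2)$, where $\epsilon=-1$ for $H=Q_8$ and $\epsilon=1$ otherwise. The kernel of the map is $\bs^1(\B H)_{(p)}$.
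\end{theorem}

\begin{proof}
The kernel is given by Theorem~\ref{thm:exotic} and Lemma~\ref{lem:pic}. By Lemma~\ref{lem:gap}, $\pi_{-1}\bj^{hH}\cong\pi_{-1}\pic^{hH}$. So the classes that lift are the images of the elements in the kernel of the boundary map
\[o\colon\pi_{-1}(\tau_{\leq1}\bj)^{hH}\to\bs^2(\B H)_{(p)}.\]
An element of the source has a leading term $\chi\in\Hom(H,\pi_0\bj)$. If the element lies in the kernel of $o$, then $f(\beta\chi)=0$. By Theorem~\ref{thm:fiber} this means that
\begin{equation}\label{eq:obs}
\iota(c\cdot\beta\chi)=0\qquad\text{in }\bt^2(\B H)_{(p)}.
\end{equation}
For $p=3$ the map $\iota$ is injective on $\H^6(H,\Z_3)$, because $\H^1(H,\Z_3)=0$. So $\chi=0$, and the theorem follows since $\pi_1\bj=0$.

From now on $p=2$. The pair $(\omega^3,\Delta)$ defines a map $\Z/4\to(\pi_0E)^\times[1]$ in the derived category of $\Gt$-modules. Its composite with $\ell$ is classified by the element $\ell(D)\in\H^0(\Gt,\pi_0P/4)$, which is zero. So it lifts to an equivariant map $\H\Z/4\to\tau_{\leq1}\bj$, and this lift is injective on $\pi_0$ by Proposition~\ref{prop:coker}(iv).

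For $\chi\in\Hom(H,\Z/4)$ we thus obtain a class $[\chi]\in\pi_{-1}(\tau_{\leq1}\bj)^{hH}$ that maps to $(\chi,\Delta)$. These classes are compatible with restriction and transfer. Every element of $\pi_{-1}(\tau_{\leq1}\bj)^{hH}$ has the form $[\chi]+b$ with $b\in\H^2(H,\{\pm1\})$. On the classes $b$, the map $o$ is given by the Postnikov invariant of $\tau_{\geq1}\bt$. If $H=G$ or $H$ has odd order, there are no nonzero $\chi$ or $b$, so there is nothing to prove.

\emph{Step 1: $o$ is injective on the classes $b$.} For cyclic $H$ this holds because $\Sq^2$ is injective on $\H^2(H,\F_2)$. For $H=Q_8$ we use the Anderson self-duality of $\KO$, which makes $\bt^1(\B Q_8)=(\tau_{\leq4}\KO)^1(\B Q_8)$ the Pontryagin dual of $\widetilde{\ko}_4(\B Q_8)$. The latter group is $\Z/2$ \cite{BB}. So $\bt^1(\B Q_8)$ is exhausted by its subgroup $\bs^1(\B Q_8)$, and no nonzero $b$ survives.

\emph{Step 2: $o[\chi]=0$ if $H$ is cyclic and $\chi$ has order $2$.} Such a $\chi$ is the transfer of the nontrivial character of $C_2=\{\pm1\}$, so we may take $H=C_2$. Then $\beta\Sq^2$ surjects onto $\H^6(C_2,\Z)$. By \eqref{eq:lead}, the group $\bs^2(\B C_2)$ therefore injects into $\H^5(C_2,\pi_2E)$. So we must show that $(\chi,\Delta)$ is a $d_3$-cycle in the fixed point spectral sequence of $\gl E$.

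This class and its differential are defined on an affine open subset of a modular curve. The differential is a section of $\omega/2$ there, so we may test its vanishing on $q$-expansions. The Tate curve is realized by $\KU((q))$, with $-1$ acting by complex conjugation \cite{HL}, and there $(\chi,\Delta)=\beta\chi\cup q$. Since $\KO((q))$ is an algebra over $\Sigma^\infty_+\Z$, the unit $q$ extends to a map $\H\Z\to\gl\KO((q))$. Hence $\beta\chi\cup q$ is a permanent cycle.

\emph{Step 3: $H=C_4$ and $\chi$ has order $4$.} Here $c\cdot\beta\chi$ generates $\H^6(C_4,\Z)=\Z/4$. In the Atiyah--Hirzebruch spectral sequence of $\bt$, the only differential that can enter this group is $\beta\Sq^2$, because $\H^2(C_4,\pi_1\bt)$ supports a $d_2$ and $\H^1(C_4,\Z)=0$. Its image has order $2$. So \eqref{eq:obs} fails, and $o([\chi]+b)\neq0$ for all $b$. This completes the cyclic cases.

We can be more precise. By Step 2, $o[\chi]$ restricts to zero on $C_2$, so its image in $\H^4(C_4,\F_2)$ vanishes. Being nonzero, it must satisfy $o[\chi]=\iota(c\cdot\beta\chi)$.

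\emph{Step 4: $H=Q_8$.} A nontrivial character $\chi$ of $Q_8$ is the transfer of a faithful character of its kernel $C_4$. So $o[\chi]=\iota(c\cdot\beta\chi)$ by Step 3. This is nonzero, because $\beta\Sq^2$ vanishes on $\H^3(Q_8,\F_2)$.

As $\Sq^2$ vanishes on $\H^2(Q_8,\F_2)$, Step 1 shows that $o$ maps this group bijectively onto $\iota\H^6(Q_8,\Z)\cong(\Z/2)^2$. Hence there is a unique $b$ with $o([\chi]+b)=0$, and it is nonzero. It is fixed by the stabilizer of $\chi$ in $\Gt$. Since $\Gt$ permutes the three nontrivial characters through the full symmetric group, $b=\chi^2$. The image of $[\chi]+\chi^2$ is $(\chi,\Delta)+(\chi,-1)=(\chi,-\Delta)$.
\end{proof}

\begin{lemma}\label{lem:weil}
A class $\gamma\in\pi_{-1}(\tau_{\leq1}\pic)^{hW}$ lifts to $\pi_{-1}\pic^{hW}$ if and only if its restriction to $H$ lifts.
\end{lemma}

\begin{proof}
Suppose that the restriction lifts. We first find a $W$-invariant lift of it. If $H$ does not contain $Q_8$, the lift is unique. If $H=G$, the restriction is zero. If $H=Q_8$, then $G/Q_8$ acts trivially on the kernel in Theorem~\ref{thm:lift} and without nonzero fixed points on the image, which gives a canonical lift.

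An invariant lift extends to $W$, since $W/H\cong\Z$. Subtracting it, we may assume that $\gamma$ restricts to zero on $H$. Then $\gamma$ comes from the coinvariants of $\pi_0(\tau_{\leq1}\pic)^{hH}$, and these lift by Lemma~\ref{lem:pic}.
\end{proof}

\section{The local Brauer group of a modular stack}\label{sec:global}

To prove Theorem~\ref{thm:main}, we glue the results of the previous section to the ordinary locus. Let $\X$ be a modular stack. In products over special points, $E$ and $V$ are taken at the characteristic of the point in question. We write $\delta\colon\H^0(S,\Z/2)\to\H^1(Y,S;\Z/2)$ for the coboundary, and $S'\subset S$ for the set of points that are not quaternionic.

\begin{proposition}\label{prop:glue}
The restriction $\pi_{-2}\Gamma(\X,\bp)\to\prod_x\pi_{-2}\bp(E)^{hW_x}$ is injective, and there is an exact sequence
\[\H^0(S',\Z/2)\xrightarrow{\delta}\H^1(Y,S;\Z/2)\to\pi_{-1}\Gamma(\X,\bp)\to\bigoplus_xB_x\to0.\]
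\end{proposition}

\begin{proof}
For $s\geq2$ the groups $\H^s(\X,\omega^w)$ are killed by a power of $6$. So each $\Gamma(\X,\tau_{\leq t}\bp)$ has the same homotopy groups in degrees at most $1$ as the product of its completions at $2$ and $3$. In the limit, the same holds for $\Gamma(\X,\bp)$ in negative degrees. We may therefore complete at $p\in\{2,3\}$.

On an affine scheme \'etale over $\X$, the chromatic fracture square of $\OO^\wedge_p$ gives short exact sequences on homotopy groups. It thus remains a pullback after applying $\bp$. Taking sections gives a pullback square
\[\xymatrix{\Gamma(\X,\bp)^\wedge_p\ar[r]\ar[d]&\prod_x\bp(E)^{hW_x}\ar[d]\\ \Gamma(\X^{\mathrm{ord}},\bp)\ar[r]&\prod_x\bp(V)^{hW_x},}\]
where $\X^{\mathrm{ord}}$ is the formal ordinary locus and $x$ runs through the special points of characteristic $p$. The Weil groups compute the sections on the right because Frobenius minus the identity is surjective on $\WW(k)$. Let $F$ be the common fiber of the rows.

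The ordinary locus has affine coarse space, and its automorphism groups lie in $\{\pm1\}$. If $p=3$, or if $-1$ is not an automorphism, the lower row involves no higher cohomology. Then $F$ has no negative homotopy groups, and Theorem~\ref{thm:exotic} finishes the proof.

Otherwise $p=2$. Let $\Lambda$ be the ring of functions on $Y-S$, and let $K_x$ be the fraction field of $\widehat{\OO}_{Y,x}$. Every component of $Y$ meets $S$, so $\Lambda$ injects into $\prod K_x$. Call the quotient $Q$. In positive filtration, the descent spectral sequence of $\Sigma F$ is the pattern \eqref{eq:ko} with coefficients in $Q$, restricted to positive weights and shifted by one stem.

By \cite[Comparison Tool 5.2.4]{MS}, the differential $d_3$ is the additive one on classes of weight at least $2$. By \cite[Theorem 6.1.1]{MS}, on $\H^3(-,\omega)$ it is the additive one plus the cup square. The map $Q\eta^3a^{-1}\to Q\eta^6a^{-2}$ is therefore $\wp(g)=g+g^2$. Everything else in these two stems cancels, so
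\[\pi_{-1}F=\ker(\wp\colon Q\to Q)\qquad\text{and}\qquad\pi_{-2}F=\mathrm{coker}(\wp\colon Q\to Q).\]

Each component of $Y$ is affine, or is a projective line containing a single point of $S$, which is rational. So $\H^1(Y,\OO_Y(-S))=0$. Hence $Q=(\prod\widehat{\mathfrak m}_x)/I$, where $\widehat{\mathfrak m}_x\subset\widehat{\OO}_{Y,x}$ is the maximal ideal and $I=\H^0(Y,\OO_Y(-S))$. As $\wp$ is bijective on $\widehat{\mathfrak m}_x$, we get $\pi_{-2}F=0$ and, by the Artin--Schreier sequence,
\begin{equation}\label{eq:F}
\pi_{-1}F\cong I/\wp I\cong\H^1(Y,S;\Z/2).
\end{equation}

By Theorem~\ref{thm:exotic}, it only remains to find the image of $\prod\pi_0\bp(E)^{hW_x}$ in $\pi_{-1}F$. This map is the composite of $\delta$ with the maps to the groups $\pi_0\bp(V)^{hW_x}=\ker(\wp|_{K_x})=\Z/2$. These may be computed after restriction to $\{\pm1\}$. By Theorem~\ref{thm:exotic} and \eqref{eq:lead}, the image at $x$ is the image of
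\[\bs^0(\B H_x)^\Z\to\H^2(H_x,\F_2)\to\H^2(\{\pm1\},\F_2).\]
This composite is surjective if $H_x$ is cyclic, and zero if $x$ is quaternionic.
\end{proof}

It remains to determine the first map in \eqref{eq:les}. Suppose that $Y\neq\emptyset$ and that $\LL$ is a line bundle on $\X$ on which $-1$ acts trivially. At a quaternionic point $x$, Lemma~\ref{lem:pic} writes the $2$-primary part of $\LL|_{\widehat{\X}_x}$ as $\omega^{2n_x}\otimes\xi_x$ for a sign character $\xi_x$. The parity of $n_x$ is well defined. Indeed, the kernel of any sign character contains a subgroup $C_4$, and this subgroup acts nontrivially on $\omega^2$ at its fixed point in characteristic zero. Let $n(\LL)\in\H^0(S,\Z/2)$ be $n_x$ at the quaternionic points and zero on $S'$.

\begin{definition}\label{def:N}
The group $N(\X)$ is the quotient of $\H^1(Y,S;\Z/2)$ by $\delta\H^0(S',\Z/2)$ and the classes $\delta n(\LL)$.
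\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:les} and the first statement of Proposition~\ref{prop:glue}, a class in $\Bra(\X)$ lifts if and only if it lifts over each $W_x$. So (a) follows from Lemma~\ref{lem:weil} and Theorem~\ref{thm:lift}.

For (b), let $\LL\in\Pic(\X)$. By Lemma~\ref{lem:pic}, its restriction to $H_x$ has an invariant lift, which extends to $W_x$. Any remaining difference lies in $\H^1(\Z,((\pi_0E)^{H_x})^\times)$, which vanishes because $(\pi_0E)^{H_x}$ is a complete local ring with residue field $k$. So $\partial\LL$ maps to zero in each $B_x$. If $Y=\emptyset$, this means that $\partial\LL=0$.

Otherwise we may twist by $\omega$ and assume that $-1$ acts trivially on $\LL$. Over $\X^{\mathrm{ord}}$ the bundle then comes from the coarse space, so it is realized by a projective module over the global sections. By the pullback square above, $\partial\LL$ is $\delta$ applied to the differences between this realization and the local ones. These differences lie in the groups $\pi_0\bp(V)^{hW_x}=\Z/2$.

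At a quaternionic point the local realization is $\Sigma^{-4n_x}S^{\xi_x-1}\wedge E$. Over $\{\pm1\}$ it becomes $\Sigma^{-4n_x}V$. Since $d_3(a)\neq0$, the difference is $n_x$. Thus $\partial\LL$ is the image of $\delta n(\LL)$, and the exact sequence in (b) follows from \eqref{eq:les} and Proposition~\ref{prop:glue}.

Finally, $\delta$ kills the characteristic function of each component of $Y$. So if each component has at most one quaternionic point, then $\delta\H^0(S',\Z/2)$ is the whole image of $\delta$. In that case $N(\X)$ is the kernel of $\H^1(Y,\Z/2)\to\H^1(S,\Z/2)$.
\end{proof}

\begin{example}
Let $\X=\M_0(n)$ over $\Z[1/n]$, with $n>1$ odd. No point is quaternionic. Indeed, $-1$ is a commutator in $Q_8$, so $Q_8$ stabilizes no cyclic subgroup of order $n$ of $C_k$. Hence $\Bre(\X)$ is an extension of a sum of copies of $\Z/3$, $\Z/4$ and $\Z/8$ by the infinite group of double covers of $Y_0(n)_{\F_2}$ that split at the supersingular points.

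For $n=5$ there is one special point of characteristic $2$. Its group is $C_4$, and the sum is $\Z/8$. For $n=3$ there is one special point. Its group is $C_6$, and the sum is $\Z/4$. Let $\chi$ be the class of the double cover $\M_1(3)\to\M_0(3)$. Then $(\chi,\Delta)$ lifts to the derived stack. The class $(\chi,-1)$ does not, since neither $-1$ nor $-D$ is a square in $\pi_0E$.
\end{example}

\section{The local Brauer groups of $\TMF_R$ and $\Tmf_R$}\label{sec:one}

In this section $R$ is a connected \'etale $\Z$-algebra with fraction field $K$. We first compute the algebraic groups. The idea of testing Brauer classes on elliptic curves over local fields is taken from Antieau and Meier \cite{AM}.

\begin{lemma}\label{lem:alg}
Every class in $\Bra(\M_R)$ or $\Bra(\Mbar_R)$ vanishes on an \'etale cover of $\Spec R$. We have $\Bra(\Mbar_R)\cong\Br(R)$, and there is an exact sequence
\[0\to\Br(R)\to\Bra(\M_R)\to\H^1(\Spec R,\Z/24)\to0.\]
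\end{lemma}

\begin{proof}
For each maximal ideal $\fq$, every unit $d$ of the completion $\widehat R_\fq$ is the discriminant of a Weierstrass equation. If $\fq$ divides $6$, apply Hensel's lemma to the curves $y^2+xy=x^3+a_6$, which have discriminant $-a_6-432a_6^2$. Otherwise, the elliptic curve $c_6^2=c_4^3-1728d$ has an affine point over the residue field by Hasse's bound, and this point lifts.

The nonzero class $\chi\in\H^1(\M_{\overline K},\Z/2)=\Hom(\mathrm{SL}_2(\Z),\Z/2)$ has $\beta\chi\cup\omega\neq0$, as one sees on the gerbe $\B\mu_4$ at $j=1728$. So the image of $\Bra(\M_R)$ in $\H^1(\M_R,\Z/2)$ comes from $\H^1(K,\Z/2)$. It is unramified over $R$, because $\M$ has points over each $\widehat R_\fq$.

By \cite{AM}, the group $\H^2(\M_{\overline K},\Gm)$ vanishes, and $\H^2(-,\Gm)$ of a regular Deligne--Mumford stack injects into that of any dense open substack. As $\Pic(\M_{\overline K})=\Z/12$, every class in $\H^2(\M_R,\Gm)\subset\H^2(\M_K,\Gm)$ therefore has the form $\alpha+(\chi,\Delta)$, with $\alpha\in\Br(K)$ and $\chi\in\H^1(K,\Z/12)$. Since $\Br(\widehat R_\fq)=0$, we have $\alpha+(\chi,d)=0$ over $K_\fq$ for all units $d$. By local class field theory, $\alpha$ and $\chi$ are unramified at $\fq$. With \eqref{eq:alg}, this proves the first claim for $\M_R$. It follows for $\Mbar_R$, since restriction to $\M_R$ is injective on $\H^1(-,\Z/2)$ and on $\H^2(-,\Gm)$.

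Now push $\tau_{\leq1}\pic$ forward to $\Spec R$. The result has $\pi_1=\Gm$. By \cite{FO}, its $\pi_0$ is $\Z/24$ for $\M_R$ and $\Z$ for $\Mbar_R$, generated in both cases by the suspension. As $\H^1(\Spec R,\Z)=0$, the descent spectral sequence gives the remaining claims, except for a possible differential $\H^1(\Spec R,\Z/24)\to\H^3(\Spec R,\Gm)$. If $R=\Z$, its source vanishes. Otherwise $\Spec R$ omits a finite place of $K$ by Minkowski's theorem, and then its target vanishes \cite[Proposition II.2.1]{Milne}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemma~\ref{lem:alg}, all algebraic classes vanish on the stacks $\widehat{\X}_x$. So they all lift, by Theorem~\ref{thm:main}(a). The subgroup $\Br(R)$ lifts homomorphically, since it is the Brauer group of the \'etale extension $\mathbb S_R$ of the sphere \cite{AG}.

There is one special point for each prime $\fq$ of $R$ dividing $6$. It has residue field $R/\fq$ and automorphism group $G$. For $\Mbar_R$ the curve $Y$ is $\mathbb P^1_{R/2}$, so $N(\Mbar_R)=0$. With Table~\ref{tab}, this proves (a).

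For $\M_R$ the curve $Y$ is $\mathbb A^1_{R/2}$. So $N(\M_R)=I/\wp I$ with $I=j(R/2)[j]$, and this is $\bigoplus_{n\text{ odd}}(R/2)j^n$. Restriction from $\Mbar_R$ splits the sequence of Theorem~\ref{thm:main}(b). This proves (b).

Both stacks are $0$-affine \cite{MM}. So $\LBr(\Tmf_R)$ and $\LBr(\TMF_R)$ consist of the classes that vanish on an \'etale cover of $\Spec R$ and of $\Spec R[j]$, respectively. By Theorem~\ref{thm:lift} and Proposition~\ref{prop:table}, restriction to the stacks $\widehat{\X}_x$ in characteristic $2$ gives a map
\[\LBr(\X,\OO)\to\prod_{\fq\mid2}\bs^1(\B G)=(\Z/2)^{r_o+r_e}.\]
It is surjective by Theorem~\ref{thm:main}(b) and \eqref{eq:wang}. It kills the subgroups in question, because $(\pi_0E)^G=\WW(k)[[j]]$ is strictly henselian.

Conversely, let $\alpha$ lie in its kernel. After passing to an \'etale cover of $\Spec R$, Lemma~\ref{lem:alg} lets us assume that $\alpha\in\Bre(\X)$. Its image in each $B_x$ lies in the subgroup $\H^1(\Z,\H^4(G,\Z_p))$, which dies after a residue field extension of degree $24$. So after a further cover we have $\alpha\in N(\X)$. For $\Mbar_R$ this group is zero.

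For $\M_R$, consider base change along an affine \'etale map $U\to\mathbb A^1_R$. The identification $\pi_{-1}F\cong\H^1(Y,S;\Z/2)$ of \eqref{eq:F} remains valid and is natural in $U$. On a component of $Y$ that misses $S$, it is read off directly from \eqref{eq:ko} as $\Lambda/\wp\Lambda$. A class in $\H^1(Y,S;\Z/2)$ vanishes \'etale locally on $Y$, and therefore \'etale locally on $\mathbb A^1_R$. This proves (c).
\end{proof}

\end{document}
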